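\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\tikzset{kirby/.style={baseline=-0.5ex,scale=0.85}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fsl}{\mathfrak{sl}}

\numberwithin{equation}{section}

\begin{document}

\title{Refined Bobtcheva--Messia Invariants by Handle Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 In this paper we simplify the proof of the theorem of Beliakova and De Renzi that a unimodular ribbon Hopf $G$-coalgebra determines an invariant of $4$-dimensional $2$-handlebodies $W$ with a class in $H^2(W,\partial W;G)$. We check one handle move, using one identity, and we need none of the structure theory of integrals. We also give a short proof of their spin and cohomological decomposition formulas for restricted quantum $\fsl_2$, which uses neither transmutation nor any formula for the ribbon element.
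\end{abstract}

\maketitle

\section{Introduction}

A $4$-dimensional $2$-handlebody is a $4$-ball with finitely many handles of index $1$ and $2$ attached, and a \textit{$2$-deformation} is a sequence of handle moves in which no handle of higher index appears. Building on work of Hennings \cite{H96}, Bobtcheva and Messia \cite{BM02} obtained a $2$-deformation invariant from every unimodular ribbon Hopf algebra. Beliakova and De Renzi refined their construction in \cite{BD22}. Given an abelian group $G$ and a unimodular ribbon Hopf $G$-coalgebra $H$, they read off a tensor $x_1 \otimes \ldots \otimes x_r$ from a Kirby diagram of a handlebody $W$ labeled by a class $\omega \in H^2(W,\partial W;G)$. Their main theorem \cite[Theorem~3.1]{BD22} states that
\[
 J_H(W,\omega) = \prod_{j=1}^r \lambda(x_j g^{-1})
\]
is invariant under $2$-deformations, where $\lambda$ is the integral and $g$ the pivotal element. Their second theorem \cite[Theorem~8.1]{BD22} concerns the restricted quantum group $U$ of $\fsl_2$ at $q = e^{\pi i/p}$. It writes $J_U(W,\omega)$ as a sum of invariants of $\partial W$, indexed by spin structures if $p \equiv 0 \pmod 4$ and by cohomology classes if $p \equiv 2 \pmod 4$. We reprove both results in full generality, as Theorems~\ref{T:main} and~\ref{T:decomposition}.

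The proof of invariance in \cite{BD22} makes a separate computation for each of three moves: handle slide, removal of a canceling pair, and orientation reversal. It relies on Virelizier's graded version of Radford's formulas \cite[Theorem~4.2]{V00}, which comes out of the theory of Hopf $G$-comodules and the uniqueness of integrals, and on the identification of the distinguished group-like element with $g^2$. We check a single move instead, the cancellation of a $1$-handle over which other $2$-handles may run. Its algebraic form is the identity
\[
 \Lambda_{(1)} \lambda(x \Lambda_{(2)}) = S(x),
\]
where $\Lambda$ is the cointegral, and this follows from the axioms in two lines. A slide and an orientation reversal are both obtained by canceling one $1$-handle in two different ways, so they require no algebra at all. In particular, we never need to compare $\lambda \circ S$ with $\lambda$.

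The proof of the decomposition formulas in \cite{BD22} passes through a transmutation of $U$ and the algebraic presentation of the category of handlebodies \cite{BP11}. It then computes all graded components of the ribbon element and of the copairing, and ends with a case analysis. We replace these steps with the computation of one coefficient of the double braiding and two arguments about one-dimensional representations. The two residues of $p$ are treated together.

Several of our ingredients have a history. For Hopf algebras, the identity above and its consequences in Lemma~\ref{L:key} are classical \cite{LS69}, \cite[Chapter~10]{R12}. The idea of reading $1$-handles as cointegrals, and of using them to eliminate $2$-handle slides from the list of moves, is due to Kerler \cite{K98}, who applied it to $3$-manifolds. Lemma~\ref{L:parity} is a Hopf-algebraic version of the symmetry argument behind the semisimple refinements of \cite{KM91,B92}, which is formulated in terms of invertible objects in \cite{BBC14}. Trading $1$-handles for $2$-handles is also the strategy of \cite[Section~4]{BD22}, and the Hopf link argument in our last proof appears in a remark there. The closest later work we know is \cite{DMW24}, which constructs $3$-dimensional TQFTs in a factorizable graded setting by checking labeled Kirby moves.

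We take only definitions from \cite{BD22}. Like that paper, we assume Kirby calculus, the graphical calculus of ribbon categories, and the standard structure maps of quantum $\fsl_2$. These are recalled where they are used.

\section{Hopf group-coalgebras}

In this section, we fix notation and prove the only lemma about integrals that we need. Let $G$ be an abelian group and $\Bbbk$ a field. A \textit{ribbon Hopf $G$-coalgebra} \cite{O93,V00} is a family of $\Bbbk$-algebras $H_\alpha$, for $\alpha \in G$, with structure maps
\[
 \Delta : H_{\alpha+\beta} \to H_\alpha \otimes H_\beta, \qquad
 \varepsilon : H_0 \to \Bbbk, \qquad
 S : H_\alpha \to H_{-\alpha},
\]
R-matrices $R = R' \otimes R'' \in H_\alpha \otimes H_\beta$, and ribbon elements $v \in H_\alpha$. They obey the axioms of a ribbon Hopf algebra in all degrees in which these make sense, as listed in \cite[Section~2]{BD22}. We write $\Delta(x) = x_{(1)} \otimes x_{(2)}$, and we omit degrees when the context determines them. The pivotal elements $g = S(R'')R'v^{-1}$ are group-like and satisfy $S^2(x) = gxg^{-1}$, so $S$ is bijective.

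We call $H$ \textit{unimodular} if it comes with linear forms $\lambda : H_\alpha \to \Bbbk$ and an element $\Lambda \in H_0$ such that
\begin{equation}\label{E:axioms}
 x_{(1)} \lambda(x_{(2)}) = \lambda(x) 1, \qquad
 y \Lambda = \varepsilon(y) \Lambda = \Lambda y, \qquad
 \lambda(\Lambda) = 1
\end{equation}
for all $x \in H_{\alpha+\beta}$ and $y \in H_0$. The last condition is the usual normalization, which the proof in \cite{BD22} also uses. We set $\tau(x) := \lambda(xg^{-1})$.

\begin{lemma}\label{L:key}
 Each $H_\alpha$ is finite-dimensional, and $S(\Lambda) = \Lambda$. For all $x,y \in H_\alpha$, we have $\tau(xy) = \tau(yx)$ and
 \begin{equation}\label{E:key}
  \Lambda_{(1)} \tau(x \Lambda_{(2)}) = S(x) g.
 \end{equation}
\end{lemma}

\begin{proof}
 In $H_{-\alpha} \otimes H_\alpha$, the antipode axiom gives
 \[
  (S(x_{(1)}) \otimes 1) \Delta(x_{(2)}) = 1 \otimes x = \Delta(x_{(2)}) (S^{-1}(x_{(1)}) \otimes 1),
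 \]
 where $x_{(2)} \in H_0$. Multiply the first equality by $\Delta(\Lambda)$ on the right, multiply the second by $\Delta(\Lambda)$ on the left, and apply $\id \otimes \lambda$. By~\eqref{E:axioms}, we get
 \begin{equation}\label{E:dual}
  \Lambda_{(1)} \lambda(x \Lambda_{(2)}) = S(x), \qquad
  \Lambda_{(1)} \lambda(\Lambda_{(2)} x) = S^{-1}(x).
 \end{equation}
 Taking $x = \Lambda$ gives $S(\Lambda) = \Lambda$. The map $H_\alpha^* \to H_{-\alpha}$, $f \mapsto \Lambda_{(1)} f(\Lambda_{(2)})$, has finite rank, and it is onto by~\eqref{E:dual}. Hence $H_{-\alpha} \cong H_\alpha$ is finite-dimensional, and the map is injective. It sends both $\lambda(x\,\cdot\,)$ and $\lambda(\,\cdot\,S^2(x))$ to $S(x)$, so $\lambda(xy) = \lambda(ygxg^{-1})$. Replacing $y$ with $yg^{-1}$ shows that $\tau(xy) = \tau(yx)$. In particular $\tau(x\Lambda_{(2)}) = \lambda(g^{-1}x\Lambda_{(2)})$, and~\eqref{E:key} is the first identity of~\eqref{E:dual} for $g^{-1}x$.
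\end{proof}

\section{Refined invariant}

In this section, we recall the definition of $J_H$ for a unimodular ribbon Hopf $G$-coalgebra $H$, and we prove its invariance.

A Kirby diagram of $W$ consists of dotted unknots, which bound disjoint discs, and of a framed link transverse to these discs. We use blackboard framings, and we draw discs horizontally and edge-on. Orient the undotted components, and label each of them by the value of $\omega \in H^2(W,\partial W;G)$ on the cocore of its $2$-handle. By a \textit{bundle} we mean a row of parallel vertical strands. Its \textit{total label} is the sum of the labels of its upward strands minus the sum of those of its downward strands. The classes $\omega$ correspond exactly to the labelings for which the bundle through each disc has total label $0$, and a diagram with such a labeling is called a \textit{$G$-Kirby diagram}.

By Kirby calculus \cite[Section~2.2]{BP11}, two $G$-Kirby diagrams present pairs related by a $2$-deformation if and only if they are connected by the following moves:
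\begin{itemize}
 \item[(M0)] isotopy, which carries the discs along and may push arcs through them;
 \item[(M1)] sliding an undotted component labeled $\beta$ over another one labeled $\alpha$, whose label becomes $\alpha - \beta$ for a handle addition and $\alpha + \beta$ for a subtraction;
 \item[(M2)] adding or erasing a dotted unknot whose disc is pierced exactly once, together with the component that pierces it;
 \item[(M3)] reversing the orientation of a component and negating its label.
\end{itemize}

To \textit{place $x \in H_\alpha$ across} a bundle of total label $\alpha$ means to put the factors of the iterated coproduct of $x$ as beads on its strands, from left to right, applying $S$ on downward strands. For the empty bundle, this produces the scalar $\varepsilon(x)$. A $G$-Kirby diagram $D$ is decorated as follows. At a crossing whose overstrand joins the lower left to the upper right, place the first factor of $R$ across the overstrand and the second across the understrand. At any other crossing, do the same with $R^{-1}$. Put $g$ on right-oriented maxima and $g^{-1}$ on right-oriented minima. Place $\Lambda$ across the bundle through each disc. Multiplying the beads along each undotted component, with later beads written to the left, gives a \textit{bead presentation} $x_1 \otimes \ldots \otimes x_r$ of $D$, where a sum is understood. We set
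\[
 J(D) := \prod_{j=1}^r \tau(x_j).
\]
Since $\tau$ is a trace, it does not matter where the products start.

These beads compute the Reshetikhin--Turaev functor \cite[Theorem~I.2.5]{T94} of the ribbon category formed by the finite-dimensional modules over the algebras $H_\alpha$, see also \cite{O93}. Coloring arcs by regular modules turns local identities for that functor into identities between beads. We use two standard properties.
\begin{itemize}
 \item[(B1)] The functor is invariant under isotopy of ribbon graphs, and its values are $H$-linear. Thus an element placed across all strands below a crossing or an extremum can be moved above it.
 \item[(B2)] Let an arc start and end pointing upwards, and let $x$ be the product of its beads. Reversing the arc and negating its label turns $x$ into $S(x)$. Replacing the arc with a parallel bundle of the same total label places $x$ across the bundle.
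\end{itemize}
Property (B2) can be seen bead by bead. Doubling a strand applies $\Delta$ to each of its beads, and deleting a strand labeled $0$ applies $\varepsilon$. Reversal applies $S$ on upward stretches and $S^{-1} = g^{-1}S(\,\cdot\,)g$ on downward ones, and the conjugation is absorbed by the change of beads at the two adjacent extrema.

\begin{theorem}\label{T:main}
 Let $W$ be a $4$-dimensional $2$-handlebody, let $\omega \in H^2(W,\partial W;G)$, and let $x_1 \otimes \ldots \otimes x_r$ be a bead presentation of a $G$-Kirby diagram $D$ of $(W,\omega)$. Then
 \[
  J_H(W,\omega) := J(D) = \prod_{j=1}^r \lambda(x_j g^{-1})
 \]
 depends only on the pair $(W,\omega)$ up to $2$-deformation.
\end{theorem}

\begin{proof}
 Regard each disc as a coupon colored by the action of $\Lambda$, which is $H$-linear because $\Lambda$ is central. By (B1), isotopies of this ribbon graph preserve $J$, and crossings and extrema can be pushed through coupons. A coupon can also be turned upside down, because $S(\Lambda) = \Lambda$. This accounts for (M0).

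 Suppose that a component $C$, labeled $\alpha$, meets a disc $d$ exactly once. After an isotopy, it crosses $d$ upwards, to the right of the bundle $B$ formed by all other strands through $d$. The total label of $B$ is $-\alpha$. To \textit{cancel $d$ against $C$} is to erase both, and to reroute $B$ along the former position of $C$:
 \[
  \begin{tikzpicture}[kirby]
   \draw[dashed] (-0.5,0) -- (1.5,0) node[right] {$d$};
   \draw[line width=2pt] (0,-1) node[below] {$B$} -- (0,1);
   \draw[->] (1,-1) node[below] {$C$} -- (1,1);
  \end{tikzpicture}
  \quad \longrightarrow \quad
  \begin{tikzpicture}[kirby]
   \draw[line width=2pt] (0,-1) node[below] {$B$} -- (0,-0.7) arc (180:0:0.5) -- (1,-1);
   \draw[line width=2pt] (0,1) -- (0,0.7) arc (180:360:0.5) -- (1,1);
  \end{tikzpicture}
 \]
 We claim that this preserves $J$. Let $x$ be the product of the beads on the part of $C$ outside the picture. Before the move, $d$ and $C$ contribute $\Lambda_{(1)} \tau(x\Lambda_{(2)})$, placed across $B$. After the move, the bundle passes a right-oriented maximum, follows $C$ backwards, and passes a left-oriented minimum. By (B2), this contributes $S(x)g$, placed across $B$. So the claim is Equation~\eqref{E:key}.

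 All remaining moves are made of cancellations. Move (M2) is the case in which $B$ is empty. For (M1), suppose that $C'$ is to slide over $C$, and push a finger of $C'$ along the sliding band until it is next to $C$. Consider the middle diagram below, which has a new disc $d$ and a new $0$-framed component $m$. Orient $m$ downwards through $d$, and label it so that the total label through $d$ is $0$.
 \[
  \begin{tikzpicture}[kirby]
   \draw (-1.4,0.2) node[above] {$C'$} -- (-0.6,0.2) arc (90:-90:0.2) -- (-1.4,-0.2);
   \draw[->] (0.1,-1.1) node[below] {$C$} -- (0.1,1.1);
  \end{tikzpicture}
  \quad \longleftarrow \quad
  \begin{tikzpicture}[kirby]
   \draw (-1.6,0.2) node[above] {$C'$} -- (167:0.9) arc (167:-167:0.9) -- (-1.6,-0.2);
   \draw (0,0) circle (0.5);
   \node at (-0.08,0.2) {$\scriptstyle m$};
   \draw[dashed] (0,0) -- (1.9,0) node[right] {$d$};
   \draw[->] (1.4,-1.1) node[below] {$C$} -- (1.4,1.1);
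  \end{tikzpicture}
  \quad \longrightarrow \quad
  \begin{tikzpicture}[kirby]
   \draw[rounded corners] (-1.2,0.2) node[above] {$C'$} -- (-0.3,0.2) -- (-0.3,1.1);
   \draw[rounded corners] (-1.2,-0.2) -- (-0.3,-0.2) -- (-0.3,-1.1);
   \draw[->] (0.1,-1.1) node[below] {$m$} -- (0.1,1.1);
  \end{tikzpicture}
 \]
 Since $m$ is a $0$-framed meridian of the dotted unknot, canceling $d$ against $m$ just erases both. This gives the original diagram, on the left. Canceling $d$ against $C$ turns $m$ into a copy of $C$, and makes $C'$ run parallel to it. This gives the result of the slide, on the right, with the labels prescribed by (M1).

 For (M3), use the same middle diagram without $C'$, and orient $m$ upwards through $d$, so that its label is opposite to that of $C$. One cancellation gives the original diagram, and the other replaces $C$ with its reverse.
\end{proof}

\section{Restricted quantum \texorpdfstring{$\fsl_2$}{sl(2)}}

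In this section, we show that $1$-handles can be traded for $2$-handles in the case of quantum $\fsl_2$. Fix an even integer $p \geqslant 2$, and set
\[
 n = p-1, \qquad t = e^{\pi i/2p}, \qquad q = t^2, \qquad \{a\} = q^a - q^{-a}, \qquad [a] = \{a\}/\{1\}.
\]
The complex Hopf algebra $\tilde{U}$ is generated by $E$, $F$, and a group-like element $k$. Writing $K = k^2$, it is defined by
\begin{gather*}
 E^p = F^p = 0, \quad k^{4p} = 1, \quad kE = qEk, \quad kF = q^{-1}Fk, \quad [E,F] = \frac{K-K^{-1}}{\{1\}}, \\
 \Delta(E) = E \otimes K + 1 \otimes E, \qquad \Delta(F) = F \otimes 1 + K^{-1} \otimes F,
\end{gather*}
so that $S(E) = -EK^{-1}$ and $S(F) = -KF$. The restricted quantum group $U$ is the subalgebra generated by $E$, $F$, and $K$. For $w \in \Z/4p\Z$, the idempotent $e_w = \frac{1}{4p} \sum_{c=0}^{4p-1} t^{-cw} k^c$ satisfies $ke_w = t^w e_w$, $Ee_w = e_{w+2}E$, and $Fe_w = e_{w-2}F$. The elements $E^aF^be_w$ with $0 \leqslant a,b \leqslant n$ form a basis of $\tilde{U}$. In this basis, the unimodular ribbon structure of $\tilde{U}$ (see \cite{FGST05}), normalized as in \cite[Section~5]{BD22}, reads
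\begin{gather*}
 R = \sum_{w,w'} \sum_{a=0}^n t^{ww'} c_a \, e_w E^a \otimes e_{w'} F^a, \qquad g = K^{p+1}, \\
 \lambda(E^aF^be_w) = \frac{\kappa}{4p} t^{-2nw} \delta_{a,n} \delta_{b,n}, \qquad
 \Lambda = \frac{4p}{\kappa} E^nF^ne_0,
\end{gather*}
where
\[
 c_a = \frac{\{1\}^a}{[a]!} q^{\frac{a(a-1)}{2}}, \qquad
 \kappa = \frac{\sqrt{2p}\,[n]!}{i^n \{1\}^n}.
\]
We write $v_\pm = v^{\pm 1}$. The automorphism that fixes $E$ and $F$ and negates $k$ sends $\Lambda$ to $\Lambda' := \frac{4p}{\kappa} E^nF^ne_{2p}$, and the cointegral of $U$ is $\Lambda_U := (\Lambda + \Lambda')/2$.

The central idempotents $1_\alpha = (1 + (-1)^\alpha k^{2p})/2$ split $\tilde{U}$ into a Hopf $\Z/2\Z$-coalgebra with $H_\alpha = \tilde{U}1_\alpha$. As in \cite{BD22}, we denote the resulting invariant by $J_U(W,\omega)$. The non-refined invariant $J_U(W)$ is the value of the unlabeled diagram. Since $1 = 1_0 + 1_1$ and $\Lambda 1_1 = 0$, it equals $\sum_\omega J_U(W,\omega)$.

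For $w \in \{0,p,2p\}$, let $\chi_w$ be the character of $\tilde{U}$ that kills $E$ and $F$ and sends $k$ to $t^w$. All three factor through $H_0$, and $\chi_0 = \varepsilon$.

\begin{lemma}\label{L:cointegrals}
 The value of a $\Z/2\Z$-Kirby diagram does not change if $\Lambda$ is replaced with $\Lambda'$, and hence with $\Lambda_U$, at one disc.
\end{lemma}

\begin{proof}
 Drag the disc until it sticks out on the left of the diagram, and thread through it an upward vertical line, labeled $0$, that meets nothing else. Applying $\tau$ to all closed components leaves a bead $z \in H_0$ on this line. It is central, because by (B1) any element of $H_0$ can be swept from the bottom of the diagram to the top. Since $(\chi_{2p} \otimes \id)\Delta(\Lambda) = \Lambda'$, we have to show that $\chi_0(z) = \chi_{2p}(z)$.

 This is the usual linkage argument. As $z$ commutes with $k$, it has the form $\sum_a F^a h_a(k) E^a$. It therefore acts by $h_0(t^w)$ on any vector $\xi_w$ with $E\xi_w = 0$ and $k\xi_w = t^w\xi_w$, and on the whole module generated by such a vector. In the Verma module with basis $\xi_w, F\xi_w, \ldots, F^n\xi_w$, we have $EF^a\xi_w = [a][w-a+1]F^{a-1}\xi_w$. Thus $E$ kills $F\xi_{2p}$ and $F^n\xi_{2p-2}$, whose weights are $2p-2$ and $0$. It follows that
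 \[
  \chi_{2p}(z) = h_0(t^{2p}) = h_0(t^{2p-2}) = h_0(1) = \chi_0(z). \qedhere
 \]
\end{proof}

\begin{proposition}\label{P:trading}
 Let $L$ be the framed link obtained from a Kirby diagram of $W$ by turning dotted unknots into $0$-framed ones, and let $X$ be the handlebody presented by $L$. Then
 \[
  J_U(W,\omega) = \sum_\psi J_U(X,\psi),
 \]
 where $\psi$ runs over the labelings of $L$ that extend $\omega$. Moreover, $J_U(W) = J_U(X)$.
\end{proposition}

\begin{proof}
 A $0$-framed unknot around a bundle is the right closure of a full twist between the bundle and one more strand. Since $\tau(gy) = \lambda(y)$, summing over the two labels of this unknot places $(\id \otimes \lambda)(R_{21}R)$ across the bundle. Only the term $a = n$ of each R-matrix survives $\lambda$, so
 \begin{align*}
  (\id \otimes \lambda)(R_{21}R)
  &= c_n^2 \sum_{w,w'} t^{ww' + (w+2n)(w'-2n)} \lambda(E^nF^ne_{w'}) \, F^nE^ne_w \\
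  &= \kappa c_n^2 q^{-2n^2} \sum_w t^{-2nw} \Big( \frac{1}{4p} \sum_{w'} t^{2ww'} \Big) F^nE^ne_w \\
  &= \frac{2p}{\kappa} F^nE^n(e_0 + e_{2p}).
 \end{align*}
 Here we used $c_n^2 q^{-2n^2} = (-1)^n \{1\}^{2n}/[n]!^2 = 2p/\kappa^2$. Now $S(E^nF^n) = F^nE^n$, so $S(\Lambda) = \Lambda$ says that $F^nE^ne_0 = E^nF^ne_0$. Negating $k$ gives the same equality for $e_{2p}$. Hence the element computed above is $\Lambda_U$, and Lemma~\ref{L:cointegrals} allows us to trade the discs one at a time. For the last claim, note that a labeling of $L$ which extends no class $\omega$ contributes $0$, because $\Lambda_U 1_1 = 0$.
\end{proof}

\begin{remark}
 The proof also shows that placing $\Lambda_U$ at every disc gives the same refined and non-refined invariants. It is therefore immaterial whether $J_U$ is defined with the cointegral of $\tilde{U}$ or with that of $U$. Both are used in \cite{BD22}.
\end{remark}

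\section{Spin and cohomological decomposition formulas}

In this section, we determine which labelings contribute to Proposition~\ref{P:trading}, and we deduce the decomposition formulas. Set $\nu = 1$ if $p \equiv 0 \pmod 4$, and $\nu = 0$ if $p \equiv 2 \pmod 4$.

\begin{lemma}\label{L:parity}
 Let $X$ be presented by an undotted framed link $L = L_1 \cup \ldots \cup L_r$ with labels $\psi_1,\ldots,\psi_r$. If $J_U(X,\psi) \neq 0$, then
 \begin{equation}\label{E:parity}
  \sum_{l=1}^r \lk(L_j,L_l) \psi_l \equiv \nu \lk(L_j,L_j) \pmod 2 \qquad \text{for all } j.
 \end{equation}
\end{lemma}

\begin{proof}
 Add a parallel copy $P$ of $L_j$ on its left, labeled $0$, and evaluate $P$ with $\chi_p$ instead of $\tau$. The resulting number $N$ is an isotopy invariant, since $\chi_p$ is a trace. We compute it in two ways. By~\eqref{E:axioms}, we have $x_{(1)}\tau(x_{(2)}) = \tau(x)g$. As $\chi_p(g) = -1$, property (B2) gives $N = -J_U(X,\psi)$.

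 On the other hand, applying $\chi_p$ to either factor of $R^{\pm 1}$ leaves $k^{\pm p}$ in the other, and $k^{2p} = (-1)^\alpha$ in $H_\alpha$. Switching a crossing between $P$ and $L_l$ therefore multiplies $N$ by $(-1)^{\psi_l}$, while a self-crossing of $P$ contributes $\chi_p(k^{\pm p}) = (-1)^{p/2}$ whatever its sign. Switch crossings until $P$ is unknotted and lies above $L$. The number of switches involving $L_l$ has the parity of $\lk(L_j,L_l)$, and the framing of $P$ keeps the parity of $\lk(L_j,L_j)$. A round split unknot contributes $\chi_p(g) = -1$, and each curl on it contributes $(-1)^{p/2}\chi_p(g^{\pm 1}) = (-1)^\nu$. Hence
 \[
  N = -(-1)^{\nu \lk(L_j,L_j) + \sum_l \lk(L_j,L_l)\psi_l} J_U(X,\psi). \qedhere
 \]
\end{proof}

Let $M = \partial W$. If $\nu = 1$, let $\Sigma(M)$ be the set of spin structures on $M$, and let $o_W(s) = w_2(W,s)$ be the relative Stiefel--Whitney class. If $\nu = 0$, let $\Sigma(M) = H^1(M;\Z/2\Z)$, and let $o_W(s) = \delta^*(s)$ be the image of $s$ under the coboundary map of $(W,M)$. In both cases $o_W(s) \in H^2(W,M;\Z/2\Z)$. Its value on the cocore of a $2$-handle is the obstruction to extending $s$ over that cocore, so it depends only on the restriction of $s$ to a neighborhood of the belt circle.

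We need two classical facts about handlebodies $X$ presented by undotted links. First, $o_X$ is a bijection from $\Sigma(\partial X)$ to the set of solutions of~\eqref{E:parity}. For $\nu = 1$ this is \cite[Proposition~5.7.11]{GS99}, and for $\nu = 0$ it is the exact sequence of the pair. Second, every orientation-preserving diffeomorphism between the boundaries of two such handlebodies is induced, up to isotopy, by handle slides and by adding or removing split $\pm 1$-framed unknots \cite{K78}, \cite[Theorem~5.3.6]{GS99}.

\begin{theorem}\label{T:decomposition}
 Let $W$ be a connected $4$-dimensional $2$-handlebody with boundary $M$, let $L$ and $X$ be as in Proposition~\ref{P:trading}, and let $\sigma$ be the signature of $L$. For $s \in \Sigma(M)$, the scalar
 \[
  J_U(M,s) := \lambda(v_+ 1_\nu)^\sigma J_U(X,o_X(s))
 \]
 is a topological invariant of $(M,s)$. For every $\omega \in H^2(W,M;\Z/2\Z)$, we have
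 \begin{align}
  J_U(W,\omega) &= \lambda(v_- 1_\nu)^\sigma \sum_{\substack{s \in \Sigma(M) \\ o_W(s) = \omega}} J_U(M,s), \label{E:refined} \\
  J_U(W) &= \lambda(v_- 1_\nu)^\sigma \sum_{s \in \Sigma(M)} J_U(M,s). \label{E:non-refined}
 \end{align}
\end{theorem}

\begin{proof}
 A $\pm 1$-framed unknot labeled $\alpha$ has value $\lambda(v_\mp 1_\alpha)$, which vanishes for $\alpha \neq \nu$ by Lemma~\ref{L:parity}. A dotted unknot with a $+1$-framed meridian has non-refined value $1$, by (M2). Trading the $1$-handle gives a Hopf link with framings $0$ and $+1$, and one slide turns this into an unlink with framings $-1$ and $+1$. Proposition~\ref{P:trading} and Theorem~\ref{T:main} thus give
 \begin{equation}\label{E:normalization}
  \lambda(v_+ 1_\nu) \lambda(v_- 1_\nu) = 1.
 \end{equation}

 Handle slides preserve $\sigma$, and they preserve $J_U(X,o_X(s))$ by Theorem~\ref{T:main}. When a split $\pm 1$-framed unknot is added, the old labels are unchanged, and the new one is $\nu$ by~\eqref{E:parity}. So $J_U(X,o_X(s))$ is multiplied by $\lambda(v_\mp 1_\nu)$, while $\sigma$ changes by $\pm 1$. By~\eqref{E:normalization}, $J_U(M,s)$ is unchanged, and it is therefore an invariant of $(M,s)$.

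 By Proposition~\ref{P:trading} and Lemma~\ref{L:parity}, $J_U(W,\omega)$ is the sum of $J_U(X,o_X(s))$ over those $s \in \Sigma(M)$ for which $o_X(s)$ extends $\omega$. The classes $o_X(s)$ and $o_W(s)$ take the same values on the cocores of the $2$-handles of $W$, so this condition means that $o_W(s) = \omega$. Together with~\eqref{E:normalization}, this proves~\eqref{E:refined}. Summing over $\omega$ gives~\eqref{E:non-refined}.
\end{proof}

\end{document}
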